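\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ID}{\mathbb D}
\newcommand{\U}{\mathbb U}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Om}{\Omega}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Wiener criterion for confinement]{A Wiener criterion for essential self-adjointness and confinement of Dirac particles on bounded domains in $\R^2$}
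\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the essential self-adjointness of the planar Dirac operator with a Lorentz scalar potential $0\le m\le\Lambda/\dist(x,\partial\Om)$. The potential is only assumed measurable, and $\Om$ is any quasidisc, so that its boundary may be fractal. The condition is the vanishing of a capacity built from the Green function of the scalar equation $\Delta g=2m|\nabla g|$. It follows that confinement by such a potential persists when the potential is increased and when an arbitrary magnetic field is added. The condition remains sufficient on all bounded simply connected domains and for all $m\ge0$. As applications, we determine which sets of holes a confining wall may have, and we compute the critical coupling on a family of fractal domains.
\end{abstract}

\maketitle
\tableofcontents

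\section{Introduction: the setting, the problem, and outline of results}

This paper is about deciding exactly which Lorentz scalar potentials keep a two-dimensional Dirac particle inside a bounded region. Throughout, $\Om\subset\R^2=\C$ is a bounded simply connected domain and $\delta(x)=\dist(x,\partial\Om)$. With $\sigma_j$ the Pauli matrices and $D_j=-i\partial/\partial x_j$, we consider in $L^2(\Om;\C^2)$ the operator
\begin{equation}\label{E:D}
\ID_{m,v,\cA}=\sigma_1(D_1-\cA_1)+\sigma_2(D_2-\cA_2)+m\sigma_3+v
\end{equation}
with domain $C_0^\infty(\Om;\C^2)$. The Lorentz scalar potential (or mass) $m$, the electric potential $v$ and the magnetic potential $\cA$ are always real and locally bounded. We write $\ID_m$ for $\ID_{m,0,0}$. The particle is \emph{confined} if the operator is essentially self-adjoint, that is, if its dynamics requires no boundary condition.

The problem was studied by Nenciu, Nenciu and Obermeyer \cite{NNO}, following work on the role of the principal symbol \cite{NN}. They proved confinement under pointwise lower bounds on $|m|$ and upper bounds on $|\nabla m|$. Their results place the transition at the scale $m\sim1/\delta$. In particular, on smooth convex domains $\lambda/\delta$ confines for $\lambda\ge\frac12$, and rotationally symmetric examples show that this constant cannot be lowered. On an interval they obtained an exact answer from Weyl's alternative: $m$ confines if and only if $\exp(2|\int^xm|)$ fails to be integrable at both ends \cite[Proposition 5.3]{NNO}. To our knowledge, no exact criterion for a class of such potentials has been available in dimension $d\ge2$, except when the variables separate. Self-adjointness under boundary conditions is by now well developed, see \cite{BFSV,LO,BKMP}, and capacities are known to govern the removal of sets for the Laplacian, see \cite{HKM}. But the Dirac operator is not semibounded and has no evident maximum principle, so it is not even clear that raising a confining wall leaves it confining.

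We give an exact criterion in the plane, for all nonnegative masses of at most critical size. Fix a closed disc $K\subset\Om$, and let $g$ solve the scalar problem
\begin{equation}\label{E:g}
\Delta g=2m|\nabla g|\ \text{ in }\Om\setminus K,\qquad g=1\text{ on }K,\qquad g=0\text{ on }\partial\Om .
\end{equation}
Our main result, Theorem~\ref{T:main}, says that if $\Om$ is a quasidisc and $0\le m\le\Lambda/\delta$ for some $\Lambda<\infty$, then \emph{$\ID_m$ is essentially self-adjoint if and only if}
\begin{equation}\label{E:cap}
\inf\Big\{\int_\Om|\nabla\chi|^2\,\frac g\delta\,dx\ :\ \chi\in C_0^\infty(\Om),\ \chi=1\text{ on }K\Big\}=0 .
\end{equation}
An equivalent condition is the divergence of a series of Wiener type. Quasidiscs include all Lipschitz Jordan domains, as well as fractal domains such as the von Koch snowflake. No symmetry, continuity or positive lower bound is asked of $m$. Since \eqref{E:g} obeys a comparison principle, any scalar subsolution or supersolution gives a test. The theorem also contains a comparison principle and a diamagnetic principle for the Dirac operator itself: if such an $m$ confines, then every larger mass confines, in every magnetic field.

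Section~\ref{S:current} explains where \eqref{E:g} comes from. The current of a solution of the Dirac equation has a stream function $h$, and $\Delta h\ge2m|\nabla h|$, whatever the magnetic field. Without the field this idea is not new. The function $h$ is the primitive of the square of the Ising fermion, introduced by Smirnov \cite{Sm} (see also \cite{CS}); its nonlinear equation and the comparison principle in the massive case are in Park \cite[Section 3]{Pa}. A stream function for Dirac eigenspinors is used by Ammari and Qiu \cite{AQ}.

In Section~\ref{S:suff} we prove sufficiency, for all $\Om$ and all $m\ge0$, by averaging solutions of infinite mass boundary problems over a family of subdomains. Necessity is harder, and Section~\ref{S:disc} contains its main ingredient, a bound on the Poisson kernel of the Dirac operator in terms of $g$. The model is the theory of positive solutions of second order equations \cite{An,Bog}, which does not apply directly to our system. The criterion is proved in Section~\ref{S:main}, where the passage between series and capacity follows the potential theory of trees \cite{Ly}.

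Section~\ref{S:ex} gives applications. We locate the transition between confinement and deconfinement when an electric potential proportional to $m$ is added, a question raised in \cite[Section 7, Comment 6]{NNO}. We show that a wall with a compact set $E$ of holes confines precisely when a Riesz capacity of $E$ vanishes. We also exhibit fractal domains on which the critical coupling is an integral means exponent of the Riemann map. Section~\ref{S:comments} lists what remains open, in particular dimension three.

\section{The current and a scalar equation}\label{S:current}

We write $B(x,r)$ for open discs, $2\partial=\partial_1-i\partial_2$, $2\db=\partial_1+i\partial_2$, and $a\asymp b$ if $C^{-1}b\le a\le Cb$.

\subsection{The scalar problem}
Let $m\ge0$. A real function $u$, locally in $W^{2,p}$ for all $p<\infty$, is a \emph{subsolution} if $\Delta u\ge2m|\nabla u|$ a.e. Solutions and supersolutions are defined accordingly. These classes are preserved by positive multiples, and subsolutions are subharmonic. We use four standard facts.

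\begin{itemize}
\item[(F1)] A solution, or the difference of a subsolution and a supersolution, satisfies $\Delta u+b\cdot\nabla u=0$, respectively $\ge0$, for some $b$ with $|b|\le2m$. So the strong maximum principle \cite[Theorem 9.6]{GT}, the comparison principle and, for bounded $m$, Hopf's lemma apply.
\item[(F2)] Positive solutions in $B(x,2r)$ satisfy Harnack's inequality in $B(x,r)$, with a constant depending only on $r\sup m$ \cite[Theorem 8.20]{GT}.
\item[(F3)] If $u$ is continuous and subharmonic in $B(x,2r)$, then for every $q>0$
\[
\int_{B(x,r)}|\nabla u|\le\frac Cr\int_{B(x,2r)}|u|,\qquad
\sup_{B(x,r)}u\le C_q\Big(r^{-2}\int_{B(x,2r)}(u^+)^q\Big)^{1/q}.
\]
These follow from the Riesz decomposition and \cite[Theorem 9.20]{GT}.
\item[(F4)] (Similarity principle \cite{Ve}.) If $J$ is continuous and $|\db J|\le m|J|$ in an open set $O$ of diameter $r$, then $J=e^sF$, with $F$ holomorphic in $O$, $s\in C(\C)$ and $|s|\le Cr\sup_Om$. In particular, if $O=B(z,r/2)$, then $|J(z)|\le C'r^{-2}\int_O|J|$, with $C'$ depending only on $r\sup_Om$.
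\end{itemize}

From now on $K\subset\Om$ is the closure of any smooth Jordan domain.

\begin{lemma}\label{L:g}
Problem \eqref{E:g} has a unique solution $g\in C(\overline\Om)$, and $0<g\le1$ in $\Om$. It decreases when $m$ increases, and a different choice of $K$ changes it by a factor bounded above and below. If $U$ is a smooth Jordan domain with $K\subset U\Subset\Om$, the solution $g_U$ of the same problem in $U$ lies in $W^{2,p}(U\setminus K)$ for all $p<\infty$, and $g_U\le g$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, a solution of $\Delta u=2tm|\nabla u|$ in $U\setminus K$ with boundary values $t$ and $0$ lies between $0$ and $1$. By linear theory it is bounded in $W^{2,p}$ uniformly in $t$. The Leray--Schauder theorem in $C^1$ gives $g_U$. By (F1), $g_U$ increases with $U$ and lies below the harmonic function in $\Om\setminus K$ with boundary values $1$ and $0$. All boundary points of a simply connected domain are regular, so by interior estimates the limit as $U\uparrow\Om$ solves \eqref{E:g}. The other claims follow from (F1).
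\end{proof}

\begin{remark}
Equation \eqref{E:g} is a Bellman equation. One may think of $g(x)$ as the least probability that a Brownian particle started at $x$, and steered by a drift of size at most $m$, reaches $K$ before $\partial\Om$. We shall not use this interpretation.
\end{remark}

\subsection{The current}
Let $U$ be a smooth Jordan domain on which $m,v,\cA$ are bounded, and let $n$ be its outer unit normal, viewed as a complex number. Denote by $H_U$ the operator acting as \eqref{E:D} on
\[
\Dom H_U=\{\psi\in H^1(U;\C^2):\ \psi_2=in\psi_1\text{ on }\partial U\}.
\]
This is the infinite mass boundary condition. By \cite[Theorem 1.1]{BFSV}, $H_U$ is self-adjoint, and so it has compact resolvent. For $\psi\in\Dom H_U$ put $\phi=H_U\psi$, extend both by zero, and define
\[
J=-i\psi_1\overline{\psi_2}.
\]

\begin{lemma}[The basic identity]\label{L:J}
On $\partial U$ one has $Jn=-|\psi_1|^2=-\frac12|\psi|^2$. In the sense of distributions in $\C$, one has $2\db J=\mu+e$, where $|e|\le|\phi||\psi|$ and
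\begin{equation}\label{E:mu}
\mu=\big((m+v)|\psi_1|^2+(m-v)|\psi_2|^2\big)\,dx+|\psi_1|^2\,ds|_{\partial U}.
\end{equation}
If $m\ge|v|$, then $\mu\ge0$ and
\begin{equation}\label{E:mass}
\mu(\C)\le\int|\phi||\psi| .
\end{equation}
In that case, locally off $\supp\phi$ we can write $J=2\partial h$ with $h$ real and subharmonic, and inside $U$
\begin{equation}\label{E:sub}
\Delta h\ge2\sqrt{m^2-v^2}\,|\nabla h| .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from the boundary condition. With $a=\cA_1+i\cA_2$, the equation $H_U\psi=\phi$ reads
\[
2\db\psi_1=ia\psi_1+i(m-v)\psi_2+i\phi_2,\qquad
2\db\,\overline{\psi_2}=-ia\overline{\psi_2}+i(m+v)\overline{\psi_1}-i\overline{\phi_1}.
\]
In the product rule the terms with $a$ cancel. This gives the identity inside $U$, with $e=\phi_2\overline{\psi_2}-\psi_1\overline{\phi_1}$. The jump across $\partial U$ contributes $-Jn\,ds$. Since $\db J$ has total integral zero, \eqref{E:mass} follows. Where $e=0$, the distribution $\db J$ is real, which says that $(\operatorname{Re}J,-\operatorname{Im}J)$ is curl free. Its local primitive $h$ satisfies $\Delta h=\mu$ and $|\nabla h|=|\psi_1||\psi_2|$, whence \eqref{E:sub}.
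\end{proof}

Suppose now that $v=0$ and $\cA=0$. The map $\cC\psi=(-i\overline{\psi_2},-i\overline{\psi_1})$ is a pointwise antiunitary involution which preserves $\Dom H_U$ and anticommutes with $H_U$. Call $\psi$ \emph{real} if $\cC\psi=\psi$, that is, $\psi=(f,-i\bar f)$. Every $\psi$ can be written as $\psi'+i\psi''$ with $\psi',\psi''$ real, and then, pointwise,
\begin{equation}\label{E:split}
|\psi|^2=|\psi'|^2+|\psi''|^2,\qquad|H_U\psi|^2=|H_U\psi'|^2+|H_U\psi''|^2 .
\end{equation}
For real $\psi$ we have $J=f^2$ and $|\psi|^2=2|J|$. The equation $\ID_m\psi=0$ becomes $2\db f=m\bar f$, and it implies $\db J=m|J|$.

\begin{lemma}\label{L:apriori}
Let $v=0$, $\cA=0$ and $m\ge0$. For $\psi\in\Dom H_U$ and any disc $B$ of radius $r$,
\[
\int_B|\psi|^2\le4r\int_U|H_U\psi||\psi| .
\]
In particular $H_U$ is invertible, and $\|\psi\|\le C\|\ID_m\psi\|$ for $\psi\in C_0^\infty(\Om;\C^2)$.
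\end{lemma}

\begin{proof}
By \eqref{E:split} we may assume that $\psi$ is real. We have $J=\frac1{2\pi z}*(\mu+e)$, and by \eqref{E:mass} the total variation of $\mu+e$ is at most $2\int|\phi||\psi|$. It remains to use $\int_B|z-\zeta|^{-1}dz\le2\pi r$ and $|\psi|^2=2|J|$.
\end{proof}

\section{Confinement by scalar potentials: a general sufficient condition}\label{S:suff}

In this section $m\ge0$ may grow at any rate. Put $g^*(x)=\sup_{B(x,\delta(x)/2)}g$.

\begin{definition}\label{D:cap}
We say that $\partial\Om$ has zero $m$-capacity if there are $\chi_k\in C_0^\infty(\Om)$ with $\chi_k\to1$ in $L^1_{loc}(\Om)$ and $\int_\Om|\nabla\chi_k|^2g^*\delta^{-1}dx\to0$.
\end{definition}

By Lemma~\ref{L:g} this does not depend on $K$. If $m\le\Lambda/\delta$, then $g^*\asymp g$ by (F2), so Poincar\'e's inequality shows that \eqref{E:cap} implies zero $m$-capacity.

\begin{theorem}\label{T:suff}
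Let $\Om$ be bounded and simply connected, let $m\ge0$, and assume that $\partial\Om$ has zero $m$-capacity. Then $\ID_{M,v,\cA}$ is essentially self-adjoint for all $M,v,\cA$ with $M\ge\sqrt{m^2+v^2}$.
\end{theorem}

\begin{proof}
It suffices to treat the bounded perturbation $\ID=\ID_{M+1,v,\cA}$, and $H_U$ will refer to these coefficients. By \eqref{E:mass}, $\|\psi\|\le\|H_U\psi\|$ for every $U$, and in particular $\|\psi\|\le\|\ID\psi\|$ on $C_0^\infty$. So we only have to show that $\ker\ID^*=\{0\}$. Let $\Psi\in\ker\ID^*$. By ellipticity $\Psi$ is continuous and locally in $H^1$. Fix $\phi\in C_0^\infty(\Om;\C^2)$, and choose closures $K',K$ of smooth Jordan domains with $\supp\phi\subset K'\subset\operatorname{int}K$. We show that $\langle\Psi,\phi\rangle=0$.

\textbf{Step 1.} Let $U$ be a smooth Jordan domain with $K\subset U\Subset\Om$, and let $\psi=H_U^{-1}\phi$. Green's formula gives
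\begin{equation}\label{E:green}
|\langle\Psi,\phi\rangle|\le\int_{\partial U}|\Psi||\psi|\,ds .
\end{equation}
Since $J$ vanishes outside $U$, it has no period around $K'$. Thus $J=2\partial h$ in $\C\setminus K'$, with $h$ subharmonic, $h=0$ outside $U$, and $\|\nabla h\|_{L^1}\le\|\psi\|^2\le\|\phi\|^2$. Poincar\'e's inequality in $B\setminus K'$, for a fixed large disc $B$, and the submean value property give $h\le C_\phi$ on $\partial K$, where $C_\phi>0$ does not depend on $U$.

In $U\setminus K'$ we have $\Delta h\in L^p$ for all $p<\infty$, so $h\in W^{2,p}(U\setminus K)$. By \eqref{E:sub}, $h$ is a subsolution for $m$, and hence $h\le C_\phi g_U$ in $U\setminus K$. Both sides vanish on $\partial U$, where $\partial_nh=\operatorname{Re}(Jn)=-\frac12|\psi|^2$. Therefore
\begin{equation}\label{E:bdry}
|\psi|^2\le2C_\phi|\nabla g_U|\quad\text{on }\partial U .
\end{equation}

\textbf{Step 2.} Take Whitney discs $B_j=B(x_j,r_j)$, $r_j=\delta(x_j)/100$, such that the $\frac12B_j$ cover $\Om$ and the $10B_j$ have bounded overlap. Put $g_j=\sup_{2B_j}g$, so that $g_j\le g^*$ on $10B_j$. Let $K''\subset\Om$ be a connected compact set containing $K$ and the finitely many $B_j$ for which $2B_j$ meets $K$.

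Off $K$, the Laplacian of $g_U$, extended by zero, is a measure which dominates $|\nabla g_U|\,ds|_{\partial U}$. Testing it against a cutoff function gives $\int_{\partial U\cap B_j}|\nabla g_U|\,ds\le Cg_j$ whenever $2B_j\cap K=\emptyset$. With \eqref{E:green} and \eqref{E:bdry}, we obtain for all $U\supset K''$
\begin{equation}\label{E:curve}
|\langle\Psi,\phi\rangle|\le C\sum_jg_j^{1/2}\Big(\int_{\partial U\cap B_j}|\Psi|^2ds\Big)^{1/2},
\end{equation}
with $C$ independent of $U$.

\textbf{Step 3.} Let $\eta_j\in C_0^\infty(B_j)$ be a partition of unity with $|\nabla\eta_j|\le C/r_j$. Take $\chi_k$ as in Definition~\ref{D:cap}, and put $\theta_k=\sum_j\eta_j|B_j|^{-1}\int_{B_j}\chi_k$. Then $\theta_k\in C_0^\infty(\Om)$ and $\theta_k\to1$ locally uniformly. By Poincar\'e's inequality,
\[
o_j:=r_j\sup_{B_j}|\nabla\theta_k|\le C\|\nabla\chi_k\|_{L^2(10B_j)} .
\]
Let $k$ be so large that $\theta_k>\frac12$ on $K''$. For a regular value $t\in(0,\frac12)$, take the component of $\{\theta_k>t\}$ which contains $K''$ and fill in its holes. As $\Om$ is simply connected, this is an admissible $U$, and $\partial U\subset\{\theta_k=t\}$.

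We now integrate \eqref{E:curve} in $t$. The interval $\theta_k(B_j)$ has length at most $2o_j$, so the Cauchy--Schwarz inequality and the coarea formula give
\[
\int dt\,\Big(\int_{\{\theta_k=t\}\cap B_j}|\Psi|^2ds\Big)^{1/2}\le Co_jr_j^{-1/2}\|\Psi\|_{L^2(B_j)} .
\]
Consequently
\[
|\langle\Psi,\phi\rangle|^2\le C\|\Psi\|^2\sum_j\frac{g_jo_j^2}{r_j}\le C\|\Psi\|^2\int_\Om|\nabla\chi_k|^2\frac{g^*}\delta\,dx\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Boundary estimates in the unit disc}\label{S:disc}

Let $\U$ be the unit disc, $\T=\partial\U$, $d(z)=1-|z|$ and $K=\{|z|\le\frac14\}$. In this section $v=0$, $\cA=0$ and $0\le m\le\Lambda/d$. \emph{All constants depend only on $\Lambda$.} For $x\in\T$ and $r>0$ put
\[
\gamma=g/d,\qquad D(x,r)=B(x,r)\cap\U,\qquad\gamma(x,r)=\gamma\big((1-\min\{r,\tfrac12\})x\big).
\]

\subsection{Scalar estimates}
With $k=4+8\Lambda$, the function $e^{-k|z|}-e^{-3k/4}$ is a subsolution in $\frac14<|z|<\frac34$. Hence $g\ge c$ for $|z|\le\frac12$. By (F2), the values of $g$ at any two points of $\U$ at bounded hyperbolic distance are then comparable. So $\gamma(x',r')\asymp\gamma(x,r)$ if $r'\asymp r$ and $|x-x'|\le Cr$. By chaining, there is an integer $N\ge1$ such that
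\begin{equation}\label{E:harnack}
c\Big(\frac{d(z)}r\Big)^N\le\frac{g(z)}{r\gamma(x,r)}\le C\Big(\frac r{d(z)}\Big)^N\qquad\text{for }z\in D(x,4r),\ r\le1 .
\end{equation}

\begin{lemma}\label{L:grad}
\begin{enumerate}
\item[i.] $\gamma\le C\gamma(x,r)$ in $D(x,r)$. In particular $\gamma\le C$ in $\U$.
\item[ii.] If $m$ has compact support, then $\nabla g\ne0$ for $\frac14\le|z|\le1$.
\item[iii.] $|\nabla g|\asymp\gamma$ for $\frac12\le|z|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. Let $r\le\frac18$. Extended by zero, $g$ is subharmonic in $B(x,4r)$. By \eqref{E:harnack} and (F3) with $q=1/(2N)$, we have $g\le Cr\gamma(x,r)$ in $D(x,2r)$. The harmonic measure of $\U\cap\partial B(x,2r)$ in $D(x,2r)$ is at most $Cd/r$ on $D(x,r)$, and the claim follows by comparison. The case $r=\frac18$ gives $\gamma\le C$, which settles $r>\frac18$.

ii. Put $J=2\partial g$, so that $\db J=m|J|$. By Hopf's lemma, $zJ$ is negative on both boundary circles of the annulus. By (F4) and the argument principle, it has no zeros.

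iii. By (F4), (F3) and (F2), $|\nabla g|\le C\gamma$ for $|z|\ge\frac13$. For the lower bound assume first that $m$ has compact support, and let $|z|\ge\frac12$. Let $z'$ lie on the same radius, with $d(z')=\varepsilon d(z)$. By part i, $g(z')\le\frac12g(z)$ for a small fixed $\varepsilon$. So $|J|\ge\frac12\gamma(z)$ at some point of the segment $[z,z']$. On the $d(z')/8$-neighbourhood of this segment write $J=e^sF$, where $|s|\le C$ and $0<|F|\le C\gamma(z)$. Harnack's inequality for the positive harmonic function $\log(2C\gamma(z)/|F|)$ gives $|J(z)|\ge c\gamma(z)$.

For general $m$, the solutions for the masses $m1_{\{|z|<1-1/k\}}$ decrease to a solution of \eqref{E:g}, hence to $g$. The convergence holds in $C^1_{loc}(\U\setminus K)$, so the bound passes to the limit.
\end{proof}

The next lemma is a boundary Harnack inequality. The drift $2m$ is of critical size, and part iii above is what allows us to control it.

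\begin{lemma}\label{L:BHP}
Let $x\in\T$ and $r\le\frac12$. Let $h\le1$ be a subsolution in $D(x,r)$, continuous on its closure, with $h\le0$ on $\T$. Then $h\le Cg/(r\gamma(x,r))$ in $D(x,r/2)$.
\end{lemma}

\begin{proof}
Put $G=g/\sup_{D(x,r)}g$ and $\kappa=1/(2N)$. By \eqref{E:harnack} and Lemma~\ref{L:grad}, the supremum is comparable to $r\gamma(x,r)$, and in $D(x,r)$
\[
G\le1,\qquad d/r\le CG^{2\kappa},\qquad|\nabla G|\asymp G/d .
\]
The linear operator $L=\Delta-2m|\nabla g|^{-1}\nabla g\cdot\nabla$ satisfies $LG=0$ and $Lh\ge0$. Also $LG^\theta=\theta(\theta-1)G^{\theta-2}|\nabla G|^2$. Put $W_j=G^{j\kappa}$ for $1\le j<2N$, and $W_{2N}=2G-G^{1+\kappa}$. Then
\[
0\le W_j\le2G^{j\kappa},\qquad LW_j\le-c\,G^{(j+1)\kappa}d^{-2}.
\]

Let $r_j=r(1-j/(4N))$. We show by induction that $h\le C_jG^{j\kappa}$ on $\overline{D(x,r_j)}$ for $0\le j\le2N$. The case $j=0$ is the hypothesis, and the case $j=2N$ is the lemma. For $j\ge1$ choose a smooth $\eta$ with values in $[0,1]$, equal to $0$ on $B(x,r_j)$ and to $1$ on $\partial B(x,r_{j-1})$, with $r|\nabla\eta|+r^2|\Delta\eta|\le C$. Since $LG^{(j-1)\kappa}\le0$,
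\[
L\big(\eta G^{(j-1)\kappa}\big)\le\frac{CG^{(j-1)\kappa}}{rd}\le\frac{CG^{(j+1)\kappa}}{d^2}.
\]
Hence $W=C_{j-1}(\eta G^{(j-1)\kappa}+C'W_j)$ satisfies $LW\le0$ for $C'$ large. By the induction hypothesis, $h\le W$ on $\partial D(x,r_{j-1})$. The maximum principle gives $h\le W$ inside, and $W\le2C'C_{j-1}G^{j\kappa}$ on $D(x,r_j)$.
\end{proof}

\subsection{The Poisson kernel of the Dirac operator}
For the rest of this section $m$ has compact support in $\U$. Then $g$ is harmonic near $\T$, and $\gamma$ extends continuously to $\T$, where $\gamma=|\nabla g|>0$. Let $H=H_\U$ and $R=H^{-1}$. For $m=0$ one checks directly that the inverse $R_0$ has the kernel
\[
\frac1{2\pi}\begin{pmatrix}(1-z\bar\zeta)^{-1}&i(z-\zeta)^{-1}\\ i(\bar z-\bar\zeta)^{-1}&-(1-\bar z\zeta)^{-1}\end{pmatrix},
\]
so it maps $L^4$ boundedly into $C(\overline\U)$. Since $R=R_0(1-m\sigma_3R)$ and $H^1\subset L^4$, the same is true of $R$. We use this only qualitatively. By Lemma~\ref{L:apriori}, if $\phi$ vanishes outside a disc $B$ of radius $r$, then
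\begin{equation}\label{E:local}
\|R\phi\|_{L^2(B\cap\U)}\le4r\|\phi\| .
\end{equation}
By \eqref{E:split} and (F4), if $s\le d(z)/2$ and $\phi$ is bounded and vanishes on $B(z,s)$, then
\begin{equation}\label{E:interior}
|R\phi(z)|^2\le Cs^{-2}\int_{B(z,s)}|R\phi|^2 .
\end{equation}
Near the boundary one gains a factor.

\begin{lemma}\label{L:decay}
Let $y\in\T$ and $r\le\frac12$, and let $\phi$ be bounded and vanish on $D(y,r)$. Then
\[
|R\phi(z)|^2\le C\,\frac{\gamma(z)}{\gamma(y,r)}\,\frac1{r^2}\int_{D(y,r)}|R\phi|^2\qquad\text{for }z\in\overline{D(y,r/32)}.
\]
\end{lemma}

\begin{proof}
By \eqref{E:split} we may assume that $\psi=R\phi$ is real, and by continuity that $z\in D(y,r/32)$. Lemma~\ref{L:J} gives a Lipschitz subharmonic function $h$ in the full disc $B(y,r)$, equal to zero outside $\U$, with $|\psi|^2=2|\nabla h|$. It is a solution in $D(y,r)$. By Poincar\'e's inequality and (F3), $h\le Cr^{-1}\int_{D(y,r)}|\psi|^2$ in $B(y,r/2)$. Lemma~\ref{L:BHP} then gives
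\[
h\le CEg\ \text{ in }D(y,r/4),\qquad\text{where }E=\frac1{r^2\gamma(y,r)}\int_{D(y,r)}|\psi|^2 .
\]

Put $z^*=z/|z|$ and $s=d(z)$. The disc $B'=B(z^*,4s)$ lies in $B(y,r/4)$, and $g\le Cg(z)$ on $B'\cap\U$ by Lemma~\ref{L:grad}.i. As $h(z^*)=0$, the submean value property converts the upper bound on $h$ into a two-sided one:
\[
\int_{B'}|h|\le2\int_{B'}h^+\le CEs^2g(z).
\]
By (F3), $\int_{B(z^*,2s)}|\nabla h|\le CEs\,g(z)$. Now \eqref{E:interior} on $B(z,s/2)$ gives $|\psi(z)|^2\le CE\gamma(z)$.
\end{proof}

We apply this lemma twice, once in each variable of the kernel of $R$.

\begin{proposition}\label{P:kernel}
For bounded $\phi$ and $x\in\T$,
\[
|R\phi(x)|\le C\gamma(x)^{1/2}\sum_{j\ge0}\frac{2^j}{\gamma(x,2^{-j})}\int_{D(x,2^{1-j})}\gamma^{1/2}|\phi| .
\]
\end{proposition}

\begin{proof}
Since $R:L^4\to C(\overline\U)$ is continuous, it suffices to consider $\phi$ vanishing outside $A=\{z\in\U:r\le|z-x|<2r\}$, where $r=2^{-j}$. By Lemma~\ref{L:decay},
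\begin{equation}\label{E:first}
|R\phi(x)|\le\frac Cr\Big(\frac{\gamma(x)}{\gamma(x,r)}\Big)^{1/2}\|R\phi\|_{L^2(D(x,r/2))} .
\end{equation}
As $R$ is self-adjoint, the last norm is at most $\sup\int_A|\phi||R\phi'|$, the supremum being over bounded $\phi'$ of unit $L^2$ norm which vanish outside $D(x,r/2)$. For such $\phi'$, \eqref{E:local} gives $\|R\phi'\|_{L^2(D(x,3r))}\le12r$. We claim that
\begin{equation}\label{E:second}
|R\phi'(z)|^2\le C\gamma(z)/\gamma(x,r)\qquad\text{for }z\in A .
\end{equation}
If $d(z)<r/128$, apply Lemma~\ref{L:decay} in $D(z/|z|,r/4)$, which lies in $D(x,3r)\setminus D(x,r/2)$. If $d(z)\ge r/128$, apply \eqref{E:interior} in $B(z,r/256)$, and note that $\gamma(z)\asymp\gamma(x,r)$ by \eqref{E:harnack}. The proposition follows from \eqref{E:first} and \eqref{E:second}.
\end{proof}

Finally, we need spinors whose boundary values are as large as this bound allows. They come from the square root of $\partial g$.

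\begin{lemma}\label{L:theta}
There are $\Theta^\pm\in\Dom H$ such that $|H\Theta^\pm|\le C$ in $\U$ and $|\Theta^\pm(x)|^2=2\gamma(x)$ for $x\in\T$ with $\pm\operatorname{Re}x\ge0$. As $m$ varies, with $\Lambda$ fixed, the functions $H\Theta^\pm$ are locally equicontinuous in $\U$.
\end{lemma}

\begin{proof}
The set $O^\pm=\{\frac12<|z|\le1,\ \pm\operatorname{Re}z>-\frac12\}$ is simply connected. By Lemma~\ref{L:grad}.ii, $J=2\partial g$ has a square root $f\in W^{1,p}(O^\pm)$, $p<\infty$. From $\db J=m|J|$ we get $2\db f=m\bar f$. On $\T$ we have $zf^2=-|f|^2$, that is, $-i\bar f=izf$. So $(f,-i\bar f)$ satisfies the Dirac equation and the boundary condition.

Fix $\eta^\pm\in C^\infty(\overline\U)$, supported in $O^\pm$ and equal to $1$ on the corresponding closed half circle, and put $\Theta^\pm=\eta^\pm(f,-i\bar f)$. Then $H\Theta^\pm=-i(\sigma\cdot\nabla\eta^\pm)(f,-i\bar f)$. By Lemma~\ref{L:grad}, $|f|\le C$. Hence $|\db f|\le C/d$, which gives the equicontinuity.
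\end{proof}

\section{Confinement of Dirac particles: the Wiener criterion}\label{S:main}

Let $\Om$ be a bounded quasidisc, that is, the image of $\U$ under a quasiconformal map of the plane. Fix a conformal map $\varphi:\U\to\Om$ and put $w=|\varphi'|$. For each $j\ge0$ divide $\T$ into $2^j$ equal half-open dyadic arcs. For such an arc $I$, with midpoint $x_I$, put
\[
r_I=2^{-j},\qquad z_I=(1-r_I/2)x_I,\qquad D_I=D(x_I,8r_I).
\]
We use only the following property of quasidiscs, which follows from \cite[Theorems 5.2, 5.7 and 5.9]{Pom} and Koebe's distortion theorem. There are $\alpha\in(0,1)$ and $C$ such that
\begin{equation}\label{E:Q}
C^{-1}\Big(\frac{d(z)}{r_I}\Big)^{1-\alpha}\le\frac{w(z)}{w(z_I)}\le C\Big(\frac{r_I}{d(z)}\Big)^{1-\alpha}\qquad\text{for }z\in D_I .
\end{equation}
In particular $1/w\in L^1(\U)$. Constants may now depend on $\varphi$ as well.

\begin{lemma}\label{L:bessel}
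Let $e_I=r_I^{-1}(r_I/d)^{(1-\alpha)/2}1_{D_I}$. Then, in $L^2(\U)$,
\[
\Big\|\sum_Ib_Ie_I\Big\|^2\le C\sum_I|b_I|^2\qquad\text{and}\qquad\sum_I|\langle e_I,u\rangle|^2\le C\|u\|^2 .
\]
\end{lemma}

\begin{proof}
We have $\int e_Id^{-1/2}\le Cr_I^{1/2}$. A point $z$ lies in a bounded number of the $D_I$ of each generation, and only if $r_I\ge d(z)/8$. Hence $\sum_Ir_I^{1/2}e_I\le Cd^{-1/2}$. Schur's test gives both inequalities.
\end{proof}

We come to the main result.

\begin{theorem}\label{T:main}
Let $\Om$ be a bounded quasidisc, and let $m$ be measurable with $0\le m\le\Lambda/\delta$ for some $\Lambda<\infty$. Let $g$ solve \eqref{E:g}, and put
\[
c_I=\frac{g(\varphi(z_I))}{\delta(\varphi(z_I))}.
\]
The following are equivalent.
\begin{enumerate}
\item[(a)] $\ID_m$ is essentially self-adjoint.
\item[(b)] $\ID_{M,v,\cA}$ is essentially self-adjoint for all locally bounded $M,v,\cA$ with $M\ge\sqrt{m^2+v^2}$.
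\item[(c)] The capacity \eqref{E:cap} vanishes.
\item[(d)] For every Borel probability measure $\nu$ on $\T$,
\[
\sum_I\frac{\nu(I)^2}{c_I}=\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T:suff} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial. We prove (a)$\Rightarrow$(d) and (d)$\Rightarrow$(c).

\textbf{Step 1. Transfer to the disc.} Condition (d) does not depend on $K$. Neither does (c): if $\chi_k\to1$ in $H^1_{loc}$ with energies tending to zero, then so does $\chi_k+\eta(1-\chi_k)$ for any fixed $\eta\in C_0^\infty(\Om)$. So we take $K=\varphi(\{|z|\le\frac14\})$. Put $\tilde m=w\,m\circ\varphi$. By Koebe's theorem, $\delta\circ\varphi\asymp wd$ and $\tilde m\le4\Lambda/d$. The function $g\circ\varphi$ solves \eqref{E:g} in $\U$ for $\tilde m$. With $\gamma=(g\circ\varphi)/d$ we have
\begin{equation}\label{E:transfer}
c_I\asymp\frac{\gamma(z_I)}{w(z_I)},\qquad\int_\Om|\nabla\chi|^2\frac g\delta\asymp\int_\U|\nabla(\chi\circ\varphi)|^2\frac\gamma w .
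\end{equation}
For spinors put $S\psi=\big(\sqrt{\varphi'}\,\psi_1\circ\varphi,\ \overline{\sqrt{\varphi'}}\,\psi_2\circ\varphi\big)$. The chain rule gives $\ID_{\tilde m}S=wS\ID_m$. Moreover $S$ is a bijection between the spaces $C_0^\infty$, and $wS$ is unitary from $L^2(\Om;\C^2)$ onto $\mathcal H=L^2(\U,w^{-1}dx;\C^2)$.

\textbf{Step 2. (a)$\Rightarrow$(d).} By (a) and Lemma~\ref{L:apriori}, $\ID_m$ has dense range. Hence $\ID_{\tilde m}C_0^\infty(\U;\C^2)$ is dense in $\mathcal H$.

Let $m_k=\tilde m1_{\{|z|<1-1/k\}}$, and let $H_k,\gamma_k,\Theta_k^\pm$ be the objects of Section~\ref{S:disc} for this mass. The constants there do not depend on $k$, and $\gamma_k\ge\gamma$. By Lemma~\ref{L:theta}, the Arzel\`a--Ascoli theorem and dominated convergence, $H_k\Theta_k^\pm$ converge in $\mathcal H$ along a subsequence. Given $\varepsilon>0$, choose $\psi^\pm\in C_0^\infty(\U;\C^2)$ such that $\ID_{\tilde m}\psi^\pm$ are within $\varepsilon$ of the limits. For large $k$ we have $H_k\psi^\pm=\ID_{\tilde m}\psi^\pm$. So we can fix $k$ such that the bounded functions
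\[
\phi^\pm=H_k(\Theta_k^\pm-\psi^\pm)\qquad\text{satisfy}\qquad\|\phi^\pm\|_{\mathcal H}\le2\varepsilon .
\]
Put $u=(|\phi^+|+|\phi^-|)w^{-1/2}$, so that $\|u\|_{L^2(\U)}\le4\varepsilon$.

Let $x\in\T$. Since $\psi^\pm$ vanish on $\T$, we have $|H_k^{-1}\phi^\pm(x)|^2=2\gamma_k(x)$ for at least one of the two signs. Apply Proposition~\ref{P:kernel} and cancel the factor $\gamma_k(x)^{1/2}>0$. If $x\in I$, then $D(x,2r_I)\subset D_I$ and $\gamma_k(x,r_I)\asymp\gamma_k(z_I)$. Also $\gamma_k\le C\gamma_k(z_I)$ on $D_I$, by Lemma~\ref{L:grad}.i. Therefore
\[
1\le C\sum_{I\ni x}\frac1{r_I\gamma_k(z_I)^{1/2}}\int_{D_I}uw^{1/2}\le C\sum_{I\ni x}c_I^{-1/2}\langle e_I,u\rangle ,
\]
where the second inequality uses $\gamma_k\ge\gamma$, \eqref{E:Q} and \eqref{E:transfer}. Integrate against $\nu$ and use Lemma~\ref{L:bessel}:
\[
1\le C\sum_I\nu(I)c_I^{-1/2}\langle e_I,u\rangle\le C\varepsilon\Big(\sum_I\frac{\nu(I)^2}{c_I}\Big)^{1/2}.
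\]
As $\varepsilon$ is arbitrary, the series diverges.

\textbf{Step 3. (d)$\Rightarrow$(c).} Choose $0\le\eta_I\in C_0^\infty(B(x_I,8r_I))$ with $\eta_I=1$ on $I$ and $|\nabla\eta_I|\le C/r_I$. For $\varepsilon>0$ consider the convex set $\mathcal V$ of finite sums $V=\sum a_I\eta_I$ with $a_I\ge0$ and $\sum c_Ia_I^2\le\varepsilon^2$.

Some $V\in\mathcal V$ exceeds $1$ everywhere on $\T$. Otherwise the Hahn--Banach theorem would separate $\mathcal V|_\T$ from the open convex set $\{f\in C(\T):f>1\}$. This would give a probability measure $\nu$ with $\sum a_I\nu(I)\le\int V\,d\nu\le1$ for all $V\in\mathcal V$. Then $\sum\nu(I)^2/c_I\le\varepsilon^{-2}$, contrary to (d).

For this $V$, Lemma~\ref{L:grad}.i and \eqref{E:Q} give
\[
(\gamma/w)^{1/2}|\nabla V|\le C\sum_Ic_I^{1/2}a_Ie_I .
\]
So $\int_\U|\nabla V|^2\gamma/w\le C\varepsilon^2$ by Lemma~\ref{L:bessel}. Only finitely many $D_I$ meet $\{|z|\le\frac14\}$, so $V\le\frac12$ there when $\varepsilon$ is small. Fix a smooth $\beta$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Then $\chi=\beta(V)\circ\varphi^{-1}$ is admissible in \eqref{E:cap}, and by \eqref{E:transfer} its energy is at most $C\varepsilon^2$.
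\end{proof}

\begin{remark}\label{R:radial}
If $\Om=\U$ and $m$ is radial, then $-r\,\partial_rg$ is proportional to $\exp(-2\int_0^rm)$, and $g/d$ is comparable to this function. Arc length minimizes the series in (d), and the criterion becomes $\int^1\exp(2\int_0^rm)\,dr=\infty$. This is the one-dimensional test of \cite{NNO}.
\end{remark}

\section{Confinement of Dirac particles: electric potentials, holes, and fractal boundaries}\label{S:ex}

The implication (a)$\Rightarrow$(b) contains the comparison and diamagnetic principles announced in the Introduction. The way in which $v$ enters (b) is sharp, in the following sense.

\begin{corollary}
Let $\Om$ and $m$ be as in Theorem~\ref{T:main}, and let $\theta\in(-1,1)$. Then $\ID_{m,\theta m,0}$ is essentially self-adjoint if and only if \eqref{E:cap} holds for the mass $\sqrt{1-\theta^2}\,m$.
\end{corollary}

\begin{proof}
If $\tanh2s=\theta$, then $\ID_{m,\theta m,0}=e^{s\sigma_3}\ID_{\sqrt{1-\theta^2}\,m}e^{s\sigma_3}$. Multiplication on both sides by a constant invertible Hermitian matrix preserves essential self-adjointness.
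\end{proof}

The next two results involve the hyperbolic density $\rho_\Om$, defined by $\rho_\Om(\varphi(z))|\varphi'(z)|=2/(1-|z|^2)$. It is comparable to $1/\delta$. For $m=\lambda\rho_\Om$ the transferred mass is radial, and Remark~\ref{R:radial} gives
\begin{equation}\label{E:hyp}
g\circ\varphi\asymp d^{1+2\lambda}.
\end{equation}

First we make holes in a confining wall. For a compact set $E\subset\T$, let $\Sigma_E$ be the union of the tangent discs $B_x=B(x/2,1/2)$, $x\in E$.

\begin{corollary}\label{C:holes}
Let $\Om=\U$ and $0\le\lambda<\frac12\le\lambda'$. Let $m=\lambda\rho_\U$ in $\Sigma_E$ and $m=\lambda'\rho_\U$ elsewhere. Then $\ID_m$ is essentially self-adjoint if and only if $E$ carries no probability measure of finite energy for the kernel $k_\lambda(x,y)=|x-y|^{-2\lambda}$, where $k_0(x,y)=\log(4/|x-y|)$. In particular, the particle is confined if $\dim_HE<2\lambda$ and is not confined if $\dim_HE>2\lambda$.
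\end{corollary}

\begin{proof}
Take $K=\{|z|\le\frac34\}$. Since $m\ge\lambda\rho_\U$, \eqref{E:hyp} gives $g\le Cd^{1+2\lambda}$. For $x\in E$ we have $m\le\lambda\rho_{B_x}$ in $B_x$. So the solution of \eqref{E:g} in $B_x$, for the mass $\lambda\rho_{B_x}$ and the compact set $\overline{B(x/2,1/4)}\subset K$, lies below $g$. By \eqref{E:hyp} applied to $B_x$, we get $g(tx)\ge c(1-t)^{1+2\lambda}$. Thus $c_I\asymp r_I^{2\lambda}$ for all $I$ which meet $E$.

Near a point of $\T\setminus E$ we have $m=\lambda'\rho_\U$. Lemma~\ref{L:BHP} for this mass gives $g\le Cd^{1+2\lambda'}\le Cd^2$ there. So $c_I\le Cr_I$ for all $I$ contained in a sufficiently small dyadic arc $I_0$ through that point. By the Cauchy--Schwarz inequality, each generation of such arcs contributes at least $c\,\nu(I_0)^2/r_{I_0}$ to the series in (d). Hence the series can converge only if $\nu$ is carried by $E$, and then it is comparable to
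\[
\sum_I\nu(I)^2r_I^{-2\lambda}\asymp\iint k_\lambda\,d\nu\,d\nu .
\]
In the last relation, one bound follows from $\sum_{I\ni x,y}r_I^{-2\lambda}\le Ck_\lambda(x,y)$. The other follows from $(\nu\times\nu)\{|x-y|\le2^{1-j}\}\le C\sum_{r_I=2^{-j}}\nu(I)^2$. The statement about dimension is Frostman's theorem.
\end{proof}

Next we let the boundary be rough. By \eqref{E:hyp} and Theorem~\ref{T:main}, on any quasidisc the mass $\lambda\rho_\Om$ confines if and only if
\begin{equation}\label{E:conf}
\sum_I\nu(I)^2\,|\varphi'(z_I)|\,r_I^{-2\lambda}=\infty\quad\text{for every probability measure }\nu .
\end{equation}
For smooth domains this means $\lambda\ge\frac12$. For fractal domains the threshold can be higher. Let
\[
\varphi'(z)=\exp\Big(\tau\sum_{k\ge0}z^{2^k}\Big).
\]
For small $\tau>0$, Becker's univalence criterion shows that $\varphi$ maps $\U$ conformally onto a bounded quasidisc $\Om_\tau$ \cite{Pom}.

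\begin{corollary}
On $\Om_\tau$, the mass $\lambda\rho_{\Om_\tau}$ confines if and only if $\lambda\ge(1+\beta)/2$, where
\[
\beta=\lim_{r\to1}\frac{\log\int_0^{2\pi}|\varphi'(re^{it})|^{-1}dt}{|\log(1-r)|}>0 .
\]
\end{corollary}

\begin{proof}
For $I$ of generation $j$ and $e^{it}\in I$ we have $\log|\varphi'(z_I)|=\tau\sum_{k<j}\cos2^kt+O(1)$. Let $P$ be the pressure, and $\nu_0$ the Gibbs measure, of the potential $-\tau\cos t$ for the doubling map \cite{Bow}. Then $\nu_0(I)\asymp e^{-jP}|\varphi'(z_I)|^{-1}$. The potential has mean zero but does not vanish at the fixed point $t=0$. So it is not cohomologous to a constant, and $P>\log2$.

Summing over generation $j$ gives $\sum|\varphi'(z_I)|^{-1}\asymp e^{jP}$, and therefore $P=(1+\beta)\log2$. By the Cauchy--Schwarz inequality, $\sum\nu(I)^2|\varphi'(z_I)|\ge ce^{-jP}$ in each generation and for every $\nu$. For $\nu=\nu_0$ the reverse inequality holds as well. Hence \eqref{E:conf} is equivalent to $2^{2\lambda}\ge e^P$.
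\end{proof}

\section{Comments and open problems}\label{S:comments}

\textbf{1.} Bounded perturbations do not affect essential self-adjointness, and conjugation by $\sigma_1$, followed by complex conjugation, takes $\ID_m$ to $-\ID_m$. Together with $\sigma_3\ID_m\sigma_3=-\ID_{-m}$, this shows that Theorem~\ref{T:main} decides confinement for every $m$ with $|m|\le\Lambda/\delta$ which is bounded on one side. When $m$ is unbounded in both directions, the positivity in Lemma~\ref{L:J} is lost, and we have no criterion.

\textbf{2.} The bound $m\le\Lambda/\delta$ and the distortion estimate \eqref{E:Q} are not needed in Theorem~\ref{T:suff}. We do not claim that zero $m$-capacity is necessary without them. For much larger masses, walls may occur on scales far below $\delta$, and $g$ then loses the Harnack inequality on which Section~\ref{S:disc} rests.

\noindent\textbf{Open problem:} Find the exact criterion for arbitrary $m\ge0$ and arbitrary planar domains, and decide whether confinement remains monotone in $m$.

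\textbf{3.} Statement (b) says that a magnetic field cannot destroy confinement by the masses considered here. A field can also create confinement, by \cite[Theorem 6.1]{NNO}. This effect is invisible in \eqref{E:sub}, and our results do not characterize it.

\textbf{4.} The dimension enters through the fact that a conserved current in the plane is the rotated gradient of a single function. We know no substitute for this in $\R^3$.

\noindent\textbf{Open problem:} Decide whether, in dimension three, confinement by a mass $0\le m\le\Lambda/\delta$ is monotone in $m$, and whether it is governed by a scalar equation.

\begin{thebibliography}{99}

\bibitem{AQ} H.~Ammari and J.~Qiu, \emph{On the Dirac Faber--Krahn conjecture}, arXiv:2610.08665.

\bibitem{An} A.~Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. \textbf{125} (1987), 495--536.

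\bibitem{BFSV} R.~D.~Benguria, S.~Fournais, E.~Stockmeyer and H.~Van Den Bosch, \emph{Self-adjointness of two-dimensional Dirac operators on domains}, Ann. Henri Poincar\'e \textbf{18} (2017), 1371--1383.

\bibitem{BKMP} B.~Benhellal, N.~K\"orner, D.~Machado and K.~Pankrashkin, \emph{MIT bag model and infinite mass limit in non-smooth domains}, arXiv:2609.08791.

\bibitem{Bog} K.~Bogdan, \emph{Sharp estimates for the Green function in Lipschitz domains}, J. Math. Anal. Appl. \textbf{243} (2000), 326--337.

\bibitem{Bow} R.~Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CS} D.~Chelkak and S.~Smirnov, \emph{Universality in the 2D Ising model and conformal invariance of fermionic observables}, Invent. Math. \textbf{189} (2012), 515--580.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

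\bibitem{HKM} M.~Hinz, S.~Kang and J.~Masamune, \emph{Probabilistic characterizations of essential self-adjointness and removability of singularities}, arXiv:1703.06056.

\bibitem{LO} L.~Le Treust and T.~Ourmi\`eres-Bonafos, \emph{Self-adjointness of Dirac operators with infinite mass boundary conditions in sectors}, Ann. Henri Poincar\'e \textbf{19} (2018), 1465--1487.

\bibitem{Ly} R.~Lyons, \emph{Random walks, capacity and percolation on trees}, Ann. Probab. \textbf{20} (1992), 2043--2088.

\bibitem{NN} G.~Nenciu and I.~Nenciu, \emph{On essential self-adjointness for first order differential operators on domains in $\R^d$}, arXiv:1803.08106.

\bibitem{NNO} G.~Nenciu, I.~Nenciu and R.~Obermeyer, \emph{Essential self-adjointness of symmetric first-order differential systems and confinement of Dirac particles on bounded domains in $\R^d$}, arXiv:2010.09816.

\bibitem{Pa} S.~C.~Park, \emph{Convergence of fermionic observables in the massive planar FK-Ising model}, arXiv:2103.04649.

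\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Sm} S.~Smirnov, \emph{Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model}, Ann. of Math. \textbf{172} (2010), 1435--1467.

\bibitem{Ve} I.~N.~Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
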